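\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\setlist{noitemsep,topsep=3pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\GHR}{\mathit{GHR}}
\newcommand{\R}{\mathcal R}
\newcommand{\QII}{\mathcal Q^{\parallel}}
\newcommand{\E}{\operatorname*{\mathbf E}}
\renewcommand{\Pr}{\operatorname*{\mathbf{Pr}}}
\newcommand{\cube}{\{\pm1\}^n}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\deq}{\stackrel{\mathrm{def}}{=}}

\title{Bare quantum simultaneity versus classical interactivity:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short elementary proof is given that Gavinsky's Gap Hamming Relation, which can be solved with simultaneous quantum messages of $O(\log n)$ qubits, is hard for classical two-way protocols. The proof also raises the classical lower bound from $\Omega(n^{1/3})$ to $\Omega(\sqrt n)$.
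\end{abstract}

\section{Introduction}

Quantum mechanics predicts that certain tasks can be performed with far smaller resources than a classical world would require. To turn such a prediction into a theorem one has to rule out every classical strategy, and \emph{communication complexity} is among the few settings where this can be done without unproven assumptions. Alice holds $x$, Bob holds $y$, and an answer that fits the pair $(x,y)$ has to be produced. Two ways of communicating will concern us.
\begin{itemize}
\item In \emph{two-way communication} the players talk to each other for as many rounds as they like.
\item In \emph{simultaneous message passing (SMP)} each player sends a single message to a referee, who answers. The model is \emph{bare} if neither randomness nor entanglement is shared.
\end{itemize}

The following results form the background of this work.
\begin{itemize}
\item In 1999 Raz~\cite{R99} separated quantum from classical two-way communication exponentially.
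\item In 2001 Buhrman, Cleve, Watrous and de Wolf~\cite{BCWW01} did the same for bare SMP.
\item In 2010 Klartag and Regev~\cite{KR11} showed that \emph{one quantum message} can be exponentially cheaper than classical interaction. In 2016 Gavinsky~\cite{G20} showed this for \emph{SMP with shared entanglement}.
\item In 2019 Gavinsky~\cite{G21} removed the entanglement. His \emph{Gap Hamming Relation} ($\GHR$) costs $O(\log n)$ qubits in bare SMP and $\Omega(n^{1/3})$ bits in the classical two-way model.
\item In 2024 G\"o\"os, Gur, Jain and Li~\cite{GGJL25} separated the same two models by an efficiently verifiable total relation, with a quantitatively smaller gap. Their problem builds on the Yamakawa--Zhandry algorithm and on list-recoverable codes.
\item In 2026 Anselm, Ding, Gilboa and Grewal~\cite{ADGG26} obtained a gap of $O(\log n)$ versus $\Omega(n)$ between quantum \emph{one-way} and classical two-way communication, for a Fourier-fishing relation akin to $\GHR$.
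\end{itemize}

The classical lower bound in~\cite{G21} is long. One half of it rests on a martingale Chernoff bound and a two-stage decoupling of Hamming weights. The other half is a local limit theorem for large rectangles, derived by reduction from Razborov's lemma on set disjointness~\cite{R92}. Is this machinery needed?

We show that it is not. For the same relation we prove the bounds $O(\log n)$ and $\Omega(\sqrt n)$, using only basic properties of entropy and the central limit theorem. The proof turns on one observation (Lemma~\ref{l:couple}): \emph{on a rectangle of density $e^{-d}$, the XOR of the two inputs can be made exactly uniform by changing at most $d/2$ bits on average}.

The relation, the quantum protocol and the outline of the lower bound are Gavinsky's. Coupling one coordinate at a time, and bounding the cost by Pinsker's inequality and the chain rule, is Marton's method~\cite{M86}; here it is applied to a product of two independent strings. Our rule for unbiasing a single bit also occurs in the decoupling lemma of~\cite{G21}, for a different purpose. The fact that biases multiply on a rectangle underlies the Fourier-analytic bounds of~\cite{GRT21,GSTW23}. The closest recent analysis is that of~\cite{ADGG26}, where the Fourier coefficient selected by a protocol is approximated by a Gaussian plus an independent shift. We need much less, namely a bound on the expected size of the deviation from a fair random walk.

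\section{Preliminaries}

As in~\cite{G21}, $n$ is a power of $4$. We write $\log$ for the binary logarithm and measure the entropy $H$ in nats. Bits are written as signs, so XOR becomes multiplication. The coordinates of $x\in\cube$ are indexed by $0,\dots,n-1$ and added modulo $n$, and $x_{<i}\deq(x_0,\dots,x_{i-1})$.

For $s\in\{0,1\}^{\log n}$ let $\chi_s(i)\deq(-1)^{s\cdot i}$, where $i$ is read in binary. If $s\ne s'$, then $\chi_s$ and $\chi_{s'}$ agree on exactly $n/2$ coordinates. No other property of these vectors will be used.

A \emph{rectangle} is a non-empty set $T=A\times B\subseteq\cube\times\cube$, and its \emph{density} is $\mu(T)\deq|A||B|/4^n$. We write $\Pr_T$ for probability over a uniformly random $(X,Y)\in T$. Under this distribution $X$ and $Y$ are independent.

\section{Communication complexity}

The cost of a protocol is the worst-case number of bits or qubits sent. We write $\R_\varepsilon$ for the least cost of a classical two-way protocol with shared randomness that errs with probability at most $\varepsilon$ on every input; one of the players produces the answer. We write $\QII_\varepsilon$ for the same quantity in bare quantum SMP. Since the error of a relation cannot always be reduced by repetition, the quantum bound will be proved for every constant $\varepsilon>0$. The classical bound will hold already for $\varepsilon=1/3$ (the proof in~\cite{G21} takes $\varepsilon=1/8$).

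We use the standard fact~\cite{KN97} that the transcripts of a deterministic protocol of cost $c$ partition the inputs into at most $2^c$ rectangles.

\subsection{The Gap Hamming Relation}

For a shift $j\in\{0,\dots,n-1\}$ and $s\in\{0,1\}^{\log n}$, let
\[
Z_{j,s}(x,y)\deq\frac1{\sqrt n}\sum_i\chi_s(i)\,x_i\,y_{i+j}.
\]
Call $(j,s)$ \emph{good} for $(x,y)$ if $|Z_{j,s}(x,y)|>1$. Let $w(z)\deq z^2$ for $|z|\le1$ and $w(z)\deq0$ otherwise. The predicate $\aleph(x,y)$ holds when
\[
\frac1{n^2}\sum_{j,s}w\bigl(Z_{j,s}(x,y)\bigr)\le\frac49 .
\]

\begin{definition}[$\GHR$, \cite{G21}]
The input is a pair $x,y\in\cube$. An answer is a list of $\log n$ pairs $(j,s)$, with repetitions allowed. It is correct if at least half of its entries are good, or if $\aleph(x,y)$ fails.
\end{definition}

This is the original definition, rescaled. The Hamming distances used in~\cite{G21} are $\Delta_{j,s}=\frac n2-\frac{\sqrt n}2Z_{j,s}$. Hence ``good'' means $|\Delta_{j,s}-\frac n2|>\frac{\sqrt n}2$, and $\aleph$ says that the sum of $(\Delta_{j,s}-\frac n2)^2$ over the remaining pairs is at most $n^3/9$.\footnote{The strings $\tau_s$ of~\cite{G21} are described and used there as the Fourier basis, so $\chi_s(i)=(-1)^{\tau_s|_i}$. The formula $|s\oplus i|\bmod 2$ printed there for the inner product should read $|s\cap i|\bmod 2$.}

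\subsubsection*{Intuition behind the proof}

On random inputs each $Z_{j,s}$ is nearly a standard Gaussian, so a fixed pair is good with probability about $0.32$. The quantum referee samples pairs in proportion to $Z_{j,s}^2$ and does much better. A classical protocol of cost $c$ confines the input to a rectangle on which the answer is fixed. We will see that this moves the distribution of any given $Z_{j,s}$ by only about $c/\sqrt n$.

\section{The quantum protocol}

This section follows~\cite{G21}. Consider the $n^2$ unit vectors
\[
\ket{u_{j,s}}\deq\frac1{\sqrt n}\sum_i\chi_s(i)\,\ket i\ket{i+j}.
\]
Those with different $j$ have disjoint supports, and those with the same $j$ are orthogonal because the $\chi_s$ are. So they form an orthonormal basis.

\paragraph{The protocol.}
Let $t\deq\lceil162/\varepsilon\rceil$, and let $n$ be so large that $\log n\ge t$. Alice sends $t$ copies of $n^{-1/2}\sum_ix_i\ket i$ and Bob sends $t$ copies of $n^{-1/2}\sum_iy_i\ket i$, which costs $2t\log n$ qubits. The referee measures each of the $t$ pairs of states in the above basis. He fills the answer by cycling through the $t$ outcomes.

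\paragraph{Correctness.}
We may assume $\aleph(x,y)$. The amplitude of the outcome $(j,s)$ is $Z_{j,s}/n$, so an outcome fails to be good with probability $n^{-2}\sum_{j,s}w(Z_{j,s})\le4/9$. The outcomes are independent, and each fills at most a $2/t$ fraction of the answer. The fraction of good entries therefore has mean at least $5/9=1/2+1/18$ and variance at most $\frac14\cdot\frac2t$. By Chebyshev's inequality it is below $1/2$ with probability at most $18^2/(2t)\le\varepsilon$.

\begin{corollary}\label{c:quantum}
For every constant $\varepsilon>0$, $\QII_\varepsilon(\GHR)\in O(\log n)$.
\end{corollary}

\section{Probabilistic tools}

Besides the inequalities of Markov and Chebyshev, we need two textbook facts (see~\cite{B95,CT06}). Let $S_m$ denote a sum of $m$ independent uniform signs divided by $\sqrt m$, and let $G,G'$ be independent standard Gaussians.

\begin{fact}[Central limit theorem]\label{f:clt}
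Let $S'_m$ be an independent copy of $S_m$, and let $f\colon\mathbb R^2\to\mathbb R$ be bounded, measurable and continuous almost everywhere. Then $\E[f(S_m,S'_m)]\to\E[f(G,G')]$ as $m\to\infty$.
\end{fact}

In particular, since $\Pr[|G|>0.99]=0.322\ldots$, for all large enough $n$
\begin{equation}\label{e:tail}
\Pr\bigl[|S_n|>0.99\bigr]\le0.33 .
\end{equation}

\begin{fact}[Pinsker's inequality for one bit]\label{f:pinsker}
A random sign with mean $\alpha$ has entropy at most $\ln2-\alpha^2/2$.
\end{fact}

Indeed, as a function of $\alpha$ the entropy is even, equals $\ln 2$ at zero, and has second derivative $-1/(1-\alpha^2)\le-1$.

\section{The classical lower bound}

We first check that random inputs seldom fall into the case where every answer is correct. For a fixed shift, this is the familiar fact that the Fourier coefficients of a random Boolean function look like a Gaussian sample (cf.~\cite{A10,ADGG26}).

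\begin{theorem}\label{t:aleph}
For uniformly random $(X,Y)\in\cube\times\cube$, $\Pr[\aleph(X,Y)]\in1-o(1)$.
\end{theorem}

\begin{proof}
Let $\gamma\deq\E[w(G)]\le\frac1{\sqrt{2\pi}}\int_{-1}^1z^2\,dz<\frac13$, and put $v\deq w-\gamma$, so that $|v|\le1$.

Fix $j$ and $s\ne s'$. The $n$ signs $\chi_s(i)X_iY_{i+j}$ are independent and uniform. Splitting them into the half where $\chi_s=\chi_{s'}$ and the half where $\chi_s=-\chi_{s'}$ shows that $(Z_{j,s},Z_{j,s'})$ is distributed as
\[
\Bigl(\frac{S_{n/2}+S'_{n/2}}{\sqrt2},\ \frac{S_{n/2}-S'_{n/2}}{\sqrt2}\Bigr).
\]
Hence $\eta_n\deq\E[v(Z_{j,s})\,v(Z_{j,s'})]$ depends only on $n$. As $(G\pm G')/\sqrt2$ are independent standard Gaussians, Fact~\ref{f:clt} gives $\eta_n\to(\E[v(G)])^2=0$. By convexity of the square,
\[
\E\Bigl[\Bigl(\frac1{n^2}\sum_{j,s}v(Z_{j,s})\Bigr)^2\Bigr]
\le\frac1n\sum_j\E\Bigl[\Bigl(\frac1n\sum_sv(Z_{j,s})\Bigr)^2\Bigr]
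\le\frac1n+|\eta_n|\in o(1).
\]
If $\aleph$ fails, then the average squared on the left exceeds $4/9-\gamma>1/9$. Markov's inequality completes the proof.
\end{proof}

\subsection{Large rectangles are nearly uniform under XOR}

On a rectangle, entropy bounds the sum of the \emph{squared} biases of each player's bits. The bias of $X_iY_i$ is a \emph{product} of two biases, so the same bound controls the cost of removing it.

\begin{lemma}\label{l:couple}
Let $(X,Y)$ be uniform on a rectangle $T=A\times B$. There is a random string $W$, jointly distributed with $(X,Y)$, that is uniform on $\cube$ and satisfies
\[
\sum_i\E\bigl[|X_iY_i-W_i|\bigr]\le\ln\frac1{\mu(T)} .
\]
\end{lemma}

\begin{proof}
Let $\alpha_i\deq\E[X_i\mid X_{<i}]$ and $\beta_i\deq\E[Y_i\mid Y_{<i}]$. By the chain rule and Fact~\ref{f:pinsker},
\[
\ln|A|=\sum_iH(X_i\mid X_{<i})\le n\ln2-\frac12\sum_i\E[\alpha_i^2],
\]
and likewise for $B$. Therefore the products $m_i\deq\alpha_i\beta_i$ satisfy
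\begin{equation}\label{e:bias}
\sum_i\E\bigl[|m_i|\bigr]\le\frac12\sum_i\E[\alpha_i^2+\beta_i^2]\le\ln\frac1{\mu(T)} .
\end{equation}

Define $W_i$ using a fresh random coin for each $i$. If $m_iX_iY_i>0$, then with probability $|m_i|/(1+|m_i|)$ we \emph{flip}, setting $W_i=-X_iY_i$. In all other cases $W_i=X_iY_i$.

Condition on $X_{<i}$, $Y_{<i}$ and the earlier coins; this fixes $m_i$ and $W_{<i}$. Since $X$, $Y$ and the coins are mutually independent, $X_i$ and $Y_i$ are now independent signs with means $\alpha_i$ and $\beta_i$. So $X_iY_i$ takes its likelier value with probability $(1+|m_i|)/2$. A flip moves probability
\[
\frac{1+|m_i|}2\cdot\frac{|m_i|}{1+|m_i|}=\frac{|m_i|}2
\]
from that value to the other one, which leaves $W_i$ unbiased. As this holds whatever $W_{<i}$ is, $W$ is uniform. Finally, a flip changes the value by $2$, so $\E[|X_iY_i-W_i|]=\E[|m_i|]$, and~\eqref{e:bias} gives the claim.
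\end{proof}

The lower bound now follows by averaging over the rectangles of a protocol.

\begin{theorem}\label{t:lower}
$\R_{1/3}(\GHR)\in\Omega(\sqrt n)$.
\end{theorem}

\begin{proof}
Let $n$ be large, and take a protocol of cost $c$ with error at most $1/3$. Fix its randomness so that it is correct on at least $2/3$ of all inputs, and append the answer to the transcript. This partitions the inputs into at most $2^{c+2\log^2n}$ rectangles, each with a fixed answer. The densities of these rectangles form a probability distribution, and its entropy is at most the logarithm of their number:
\begin{equation}\label{e:entropy}
\sum_T\mu(T)\ln\frac1{\mu(T)}\le c+2\log^2n .
\end{equation}

Let $(X,Y)$ be uniform on one of the rectangles $T$, and fix a pair $(j,s)$. The strings $(\chi_s(i)X_i)_i$ and $(Y_{i+j})_i$ are uniform on a rectangle of the same density. Apply Lemma~\ref{l:couple} to them and put $S\deq n^{-1/2}\sum_iW_i$. Then $S$ is distributed as $S_n$, and
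\[
\E\bigl[|Z_{j,s}-S|\bigr]\le\frac1{\sqrt n}\ln\frac1{\mu(T)} .
\]
If $|Z_{j,s}|>1$, then $|S|>0.99$ or $|Z_{j,s}-S|>0.01$. By~\eqref{e:tail} and Markov's inequality,
\[
\Pr_T\bigl[(j,s)\text{ is good}\bigr]\le0.33+\frac{100}{\sqrt n}\ln\frac1{\mu(T)} .
\]
The same bound thus holds for the expected fraction of good entries in the answer given on $T$. That answer is correct only if the fraction is at least $1/2$ or $\aleph$ fails. By Markov's inequality again,
\[
\Pr_T[\text{the answer is correct}]\le\Pr_T[\neg\aleph]+0.66+\frac{200}{\sqrt n}\ln\frac1{\mu(T)} .
\]
Averaging with the weights $\mu(T)$ and using Theorem~\ref{t:aleph} and~\eqref{e:entropy}, we get
\[
\frac23\le o(1)+0.66+\frac{200\,(c+2\log^2n)}{\sqrt n}.
\]
Since $0.66<2/3$, it follows that $c\in\Omega(\sqrt n)$.
\end{proof}

\section{Conclusions}

Corollary~\ref{c:quantum} and Theorem~\ref{t:lower} give the main theorem of~\cite{G21}, with a larger exponent.

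\begin{corollary}
For every constant $\varepsilon\in(0,1/3]$,
\[
\QII_\varepsilon(\GHR)\in O(\log n)\qquad\text{and}\qquad\R_\varepsilon(\GHR)\in\Omega(\sqrt n).
\]
\end{corollary}

Two intermediate results of~\cite{G21} turn out to be unnecessary for the separation and have not been reproved: the explicit rate in Theorem~\ref{t:aleph}, and the local estimate for the distribution of Hamming distances on a rectangle.

Lemma~\ref{l:couple} is tight up to a constant factor. Fixing $k$ coordinates of both inputs to $1$ gives density $4^{-k}$ and $\E[\sum_iX_iY_i]=k$, so every coupling costs at least $k$. Going beyond $\sqrt n$ therefore calls for more than this lemma. For distributed Fourier fishing, which has no cyclic shifts, the two-way complexity is $\Theta(n/\log n)$~\cite{ADGG26}, and the methods of that work may well extend to $\GHR$. This suggests a question.
\begin{itemize}
\item Is there a comparably short proof that $\R_{1/3}(\GHR)\in\Omega(n/\log n)$?
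\end{itemize}

\end{document}
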